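\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Tilt-stability and the weak Lefschetz property]{Tilt-stability, a Grauert-M\"ulich type theorem and the weak Lefschetz property}
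\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Grauert-M\"ulich type theorem for tilt-stability on
projective spaces of dimension at least four. Under a growth
condition, a section of a vector bundle over the generic hyperplane
gives rise to a tilt-destabilizing subobject on a complete
intersection threefold. We deduce that an Artinian complete
intersection of $n\geq5$ complex forms of degree $d$ has the weak
Lefschetz property in all degrees up to $2d-8nd^{(n-2)/(n-1)}$. The
known range was $(3d-1)/2$. This determines asymptotically the degree
of the first syzygy of the forms on a general hyperplane. We also
show that the Grauert-M\"ulich type theorem is false on $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $f_1,\dots,f_n\in\CC[x_1,\dots,x_n]$ be forms of degree $d\geq2$
without common zeros in $\PP^{n-1}$, and let $A$ be the quotient by
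the ideal they generate. The algebra $A$ has the weak Lefschetz
property in degree $t$ if multiplication by a general linear form,
$\ell:A_{t-1}\to A_t$, has maximal rank. A conjecture going back to
Reid, Roberts and Roitman \cite{RRR} predicts that this holds for
every complete intersection and every $t$.

The conjecture is true for monomials, by Stanley \cite{St} and
Watanabe \cite{Wa}. Harima, Migliore, Nagel and Watanabe \cite{HMNW}
proved it for $n=3$ by applying the Grauert-M\"ulich theorem to the
syzygy bundle. For larger $n$, Alzati and Re \cite{AR} treated the
degree $t=d$, and Beorchia and Mir\'o-Roig \cite{BM} the degrees up to
about $d+d/(n-1)$. Boij, Migliore, Mir\'o-Roig and Nagel studied the
case $n=4$ in \cite{BMMN1}, and recently proved the following.

\begin{theorem}[{\cite[Theorem 4.2]{BMMN2}}]\label{known}
If $n\geq5$, then $\ell:A_{t-1}\to A_t$ is injective for
$t\leq(3d-1)/2$.
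\end{theorem}

Let $\tau(A)$ be the least degree of a non-zero syzygy of
$f_1,\dots,f_n$ on a general hyperplane. (A syzygy $\sum s_if_i=0$ has
degree $\deg s_i+d$.) The Koszul syzygies give $\tau(A)\leq2d$, and
for $t<2d$ the map $\ell:A_{t-1}\to A_t$ is injective exactly when
$t<\tau(A)$. For $n\geq5$ the conjecture predicts $\tau(A)=2d$, while
Theorem \ref{known} says that $\tau(A)\geq3d/2$.

\begin{question}\label{question}
Fix $n\geq5$. How small can $\tau(A)/d$ be when $d$ is large?
\end{question}

We will show that $\tau(A)/d$ tends to $2$, uniformly in the forms.
A syzygy of degree close to $2d$ does not contradict the slope
stability of the syzygy bundle, so the classical Grauert-M\"ulich
theorem says nothing about it. We need a version of that theorem which
also sees $\ch_2$, that is, one for tilt-stability.

We call a torsion free sheaf $G$ \emph{strongly negative} if
$\mu(G')\leq-\rk G'$ for every subsheaf $0\neq G'\subset G$. The
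normalization of slopes is given in Section \ref{S2}, and the generic
hyperplane is defined in Section \ref{S3}.

\begin{theorem}\label{main}
Let $E$ be a vector bundle on $\PP^{N+1}$ with $N\geq3$, let $H$ be
the generic hyperplane, and let $0\neq s\in H^0(E|_H)$. Let $u$ be a
positive integer such that
\begin{equation}\label{growth}
u^{N+1}\geq 3\,N!\,h^0\big(E|_H(4u)\big).
\end{equation}
Let $Y$ be the threefold cut out by $N-2$ general members of a base
point free linear system of hypersurfaces, and let $E|_Y\to E'$ be a
morphism of vector bundles on $Y$ which does not kill $s|_{Y\cap H}$.
Then there are an integer $b$ with $5u\leq b\leq 6u$, a reflexive
sheaf $F$ on $Y$ and a morphism $F\to E'(b)$ such that
\begin{enumerate}
\item $0<\rk F\leq u/3$ and $\mu^-(F)\geq3u$;
\item the kernel of $F\to E'(b)$ is strongly negative;
\item $h\cdot\ch_2(F)>0$, where $h$ is the hyperplane class.
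\end{enumerate}
\end{theorem}

By (1) and (2), $F$ is a subobject of $E'(b)$ in the tilted heart
$\Coh^0(Y)$. By (3), it has positive $\nu_{\alpha,0}$-slope for small
$\alpha$. The hypothesis $N\geq3$ cannot be dropped (Proposition
\ref{counter}).

Here is the plan of the proof. We differentiate $s$ with respect to
the hyperplane. This idea underlies the Grauert-M\"ulich theorem and
the lifting theorems of Laudal \cite{Lau}, Strano \cite{Str} and
Huneke and Ulrich \cite{HU}. Condition (\ref{growth}) forces $s$ to
satisfy a system of differential equations of small rank (Lemma
\ref{equations}). The derivatives of $s$ then generate an increasing
chain of tilt-subobjects on the surface $Y\cap H$, whose limit carries
a flat connection and therefore lifts to $Y$. The difficulty is that
the chain may be long, and $\ch_2$ might decrease at each step. The
steps are supported on the singular divisor of the differential
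system. For $N\geq3$ this divisor has dimension at least two, and the
inequality $c_2\geq0$ for globally generated bundles on it shows that
$\ch_2$ does not decrease (Proposition \ref{symbols}).

\subsection*{Applications to the weak Lefschetz property}
We apply Theorem \ref{main} on the threefold defined by $n-4$ general
combinations of the forms. The syzygy bundle of the other four forms
has no subobject as in the theorem below degree $2d$ (Proposition
\ref{kummer}). This gives:

\begin{theorem}\label{WLP}
Let $A$ be an Artinian complete intersection of $n\geq5$ forms of
degree $d$, and let $\ell$ be a general linear form. Then
$\ell:A_{t-1}\to A_t$ is injective for all
$$t\leq 2d-8n\,d^{\frac{n-2}{n-1}}.$$
\end{theorem}

By duality, $\ell:A_{n(d-1)-t}\to A_{n(d-1)-t+1}$ is surjective for the
same values of $t$. There is no generality assumption on the forms.
For instance, the theorem applies to the Jacobian ring of every smooth
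hypersurface of degree $d+1$ and dimension at least three. It answers
Question \ref{question}:

\begin{corollary}\label{limit}
For $n\geq5$ we have $2-8n\,d^{-\frac1{n-1}}<\tau(A)/d\leq2$.
\end{corollary}

Adding a variable, we also get a statement on powers of $\ell$.

\begin{corollary}\label{power}
If $n\geq4$, then $\ell^d:A_a\to A_{a+d}$ is injective for a general
$\ell$ and all $a\leq d-8(n+1)d^{\frac{n-1}{n}}$.
\end{corollary}

We do not prove the full conjecture. Theorem \ref{WLP} improves on
Theorem \ref{known} only when $d$ is large compared with $n$. It does
not cover the degrees between our bound and the middle degree of $A$,
nor the case $n=4$.

\subsection*{Organization of the paper}
Section \ref{S2} collects what we need about slopes, tilt-stability
and Hilbert functions. In Section \ref{S3} we find differential
equations for $s$ and study their symbols. Theorem \ref{main} is
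proved in Section \ref{S4}. Section \ref{S5} deals with syzygy bundles
on threefolds, and Section \ref{S6} with the weak Lefschetz property.
The counterexample on $\PP^3$ is in Section \ref{S7}.

\subsection*{Notation}
Varieties are defined over $\CC$, or over the algebraically closed
extension $K$ of $\CC$ introduced in Section \ref{S3}. The hyperplane
class and its pull-backs are all denoted by $h$, and $F(a)$ is the
twist of a sheaf $F$ by $ah$. We write $S^jT$ for the symmetric powers
of a vector bundle $T$, and $F^{**}$ for the double dual of $F$.

\section{Preliminaries}\label{S2}

\subsection{Stability for sheaves}
Let $X$ be a smooth projective variety of dimension $e$ on which $h$
is ample. For a coherent sheaf $F$ put
$$c(F)=\frac{h^{e-1}\ch_1(F)}{h^e},\qquad
q(F)=\frac{h^{e-2}\ch_2(F)}{h^e},\qquad \mu(F)=\frac{c(F)}{\rk F},$$
whenever these make sense. They are unchanged by finite pull-back and
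by restriction to a general hyperplane section. If $F$ is torsion,
then $q(F(b))=q(F)+b\,c(F)$.

The \emph{slopes} of a torsion free sheaf are the slopes of its
Harder-Narasimhan factors, each repeated as many times as the rank of
the factor. If $F'\subset F$ has rank $k$, then $c(F')$ is at most the
sum of the $k$ largest slopes of $F$. We write $\mu^-(F)$ for the
least slope of $F$ modulo torsion. In characteristic zero,
semistability is preserved by finite pull-back and by tensor products
\cite[Section 3.2]{HL}. We use the Bogomolov-Gieseker inequality in
the following form.

\begin{lemma}\label{BG}
Let $U$ be a torsion free sheaf on a surface with all slopes in
$[0,a]$. Then $q(U)\leq a\,c(U)/2$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.4.1]{HL} and the Hodge index theorem, each
Harder-Narasimhan factor $U_i$ satisfies
$q(U_i)\leq\mu(U_i)c(U_i)/2\leq a\,c(U_i)/2$.
\end{proof}

We also need the classical Grauert-M\"ulich theorem for a finite cover
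of $\PP^3$.

\begin{lemma}\label{GM}
Let $\varphi:X\to\PP^3$ be a finite morphism from a smooth projective
threefold, and let $F$ be a slope semistable torsion free sheaf of
rank $k$ on $X$. If $\Sigma$ is the preimage of a general plane, then
the slopes of $F|_\Sigma$ differ from $\mu(F)$ by at most $k-1$.
\end{lemma}
\begin{proof}
The usual proof applies; see \cite[Section 3.1]{HL} or
\cite[II.2.1]{OSS}. The incidence variety is a $\PP^2$-bundle over
$X$. Its relative tangent bundle restricts on $\Sigma$ to
$\varphi^*\Omega_{\PP^2}(1)$, which is a quotient of
$\cO_\Sigma(-1)^{\oplus3}$. If two consecutive slopes of $F|_\Sigma$
differed by more than $1$, the corresponding term of the relative
Harder-Narasimhan filtration would have zero second fundamental form.
It would then descend to a destabilizing subsheaf of $F$.
\end{proof}

\subsection{Tilt-stability}
Let $\Sigma$ be a smooth projective surface. The category
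$\Coh^0(\Sigma)$ is generated under extensions by the torsion sheaves,
the torsion free sheaves with positive slopes, and the shifts $G[1]$
of the torsion free sheaves with non-positive slopes. It is abelian.
For $\alpha>0$ its objects have Harder-Narasimhan filtrations with
respect to
$$\nu_{\alpha,0}(F)=\frac{q(F)-\frac12\alpha^2\rk F}{c(F)},$$
and the objects $\cO_\Sigma(-a)[1]$ with $a\geq1$ are
$\nu_{\alpha,0}$-stable. See \cite{Br, AB} and \cite[Section 6]{MS}.

\begin{lemma}\label{tilt}
Let $0\to P_1\to P_0\to V\to0$ be an exact sequence of sheaves on
$\Sigma$. Suppose that $P_0$ is a sum of line bundles
$\cO_\Sigma(-a)$ with $a\geq0$, and that $P_1$ is such a sum with
$a\geq1$. Let $F$ be a torsion free sheaf with positive slopes, and
let $F\to V$ be a morphism whose kernel $G$ has no positive slope.
Then $q(F)\leq0$.
\end{lemma}
\begin{proof}
Suppose that $q(F)>0$, and choose $0<\alpha<1$ with
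$\nu_{\alpha,0}(F)>0$. The first Harder-Narasimhan factor $F_1$ of $F$
in $\Coh^0(\Sigma)$ is a torsion free sheaf with positive slopes, and
$\nu_{\alpha,0}(F_1)>0$. Comparing slopes gives $\Hom(F_1,P_0)=0$.
Since
$$\nu_{\alpha,0}\big(\cO_\Sigma(-a)[1]\big)=\frac{\alpha^2-a^2}{2a}<0
\qquad(a\geq1),$$
we also have $\Ext^1(F_1,P_1)=0$. Thus $\Hom(F_1,V)=0$, and the
non-zero map $F_1\to F$ factors through $G$. But $\Hom(F_1,G)=0$.
\end{proof}

\subsection{Hilbert functions}
We recall a special case of the theorems of Macaulay and Gotzmann
\cite[Theorems 4.2.10 and 4.3.3]{BH}.

\begin{theorem}\label{MG}
Let $Q$ be the quotient of a polynomial ring over a field by a
homogeneous ideal $J$, and suppose that $z=\dim Q_j\leq j$. Then
$\dim Q_{j+1}\leq z$. If equality holds and $J$ is generated in
degrees $\leq j$, then in all degrees $\geq j$ the ideal $J$ agrees
with the ideal of a finite scheme of length $z$.
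\end{theorem}

\begin{lemma}\label{count}
Let $F$ be a coherent sheaf on $\PP^N$ generated by a subspace
$W\subset H^0(F)$, and let $w$ be the dimension of
$W\cdot H^0(\cO(2u))\subset H^0(F(2u))$. Then
$w\geq\rk F\cdot u^N/N!$. If $F$ is torsion, then
$w\geq\min\{c(F),u\}\cdot u^{N-1}/(N-1)!$.
\end{lemma}
\begin{proof}
Let $R$ be the homogeneous coordinate ring. Adding the elements of a
basis of $W$ one at a time, we filter the module $R\cdot W$ with
cyclic quotients $R/I_i$. Exactly $\rk F$ of the ideals $I_i$ are
zero, which gives the first bound. If $F$ is torsion, let $e_i$ be the
degree of the greatest common divisor $g_i$ of $I_i$. Then
$\sum e_i=c(F)$, and
$$\dim(R/I_i)_{2u}\geq\dim(R/g_i)_{2u}\geq
\min\{e_i,u\}\binom{u+N-1}{N-1}.$$
Summing over $i$ gives the second bound.
\end{proof}

\section{Differential equations on the generic hyperplane}\label{S3}
In this section and the next we keep the hypotheses of Theorem
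\ref{main}, and we put $\kappa=u/3$.

\subsection{Differential operators}
Let $K$ be an algebraic closure of $\CC(a_0,\dots,a_N)$. The
\emph{generic hyperplane} is
$$H=\Big\{x_{N+1}+\sum_{i=0}^Na_ix_i=0\Big\}\subset\PP^{N+1}_K.$$
We use $x_0,\dots,x_N$ as its coordinates. Define $T\cong\Omega_H(1)$
by
\begin{equation}\label{euler}
0\to T\to\cO_H^{\oplus(N+1)}\xrightarrow{(x_0,\dots,x_N)}\cO_H(1)\to0.
\end{equation}
A local section $(v_i)$ of $T$ acts on $\cO_H$ as the derivation
$\sum v_i\,\partial/\partial a_i$, where $\partial/\partial a_i$
differentiates the coefficients. Since $\sum v_ix_i=0$, it kills every
function pulled back from $\PP^{N+1}_\CC$. In other words, $T$ is the
tangent bundle of the universal hyperplane relative to
$\PP^{N+1}_\CC$. It acts on the restriction to $H$ of every sheaf
defined over $\CC$, in particular on $E|_H$ and on $\cO_H(i)$.

Let $\cD$ be the sheaf of rings of operators generated by $\cO_H$ and
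$T$. Let $\cD_j\subset\cD$ consist of the operators of order $\leq j$,
regarded as a left $\cO_H$-module. Locally $T$ has a basis of
commuting derivations, and $\cD_j/\cD_{j-1}=S^jT$. The bundle $T$ is
$1$-regular, so $S^jT$ and $\cD_j$ are $j$-regular \cite[Section
1.8]{Laz}. Hence there is an exact sequence
\begin{equation}\label{pres}
\cO_H(-j-1)^{\oplus M'}\to\cO_H(-j)^{\oplus M}\to\cD_j\to0.
\end{equation}

\subsection{Equations of small degree}
\begin{lemma}\label{equations}
There are an integer $j_0$ with $u<j_0\leq2u$ and an
$\cO_H$-submodule $\cR\subset\cD_{j_0}$ such that
\begin{enumerate}
\item $\cR\cdot s=0$, and $\cR(4u)$ is globally generated;
\item $\rk(\cD_{j_0}/\cR)\leq\kappa$;
\item $\cL=\cD_{j_0}/(\cR+\cD_{j_0-1})$ is torsion, and
$c(\cL)\leq\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v=h^0(E|_H(4u))$, so that $v\leq\kappa u^N/N!$ by (\ref{growth}).
Let $V_j$ be the image of the map
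$$H^0(\cD_j(4u))\to H^0(E|_H(4u)),\qquad P\mapsto Ps.$$
These spaces increase with $j$, so $\dim V_{j_0}/V_{j_0-1}\leq v/u$
for some $j_0$ with $u<j_0\leq2u$. Let $\cR(4u)$ be the subsheaf
generated by the kernel of this map for $j=j_0$. Then (1) holds.

The image of $H^0(\cD_{j_0}(4u))$ in $H^0((\cD_{j_0}/\cR)(4u))$ has
dimension at most $v$, and its image in $H^0(\cL(4u))$ has dimension
at most $v/u$. Moreover $\cD_{j_0}(2u)$ is globally generated. So
Lemma \ref{count} gives (2) and $\rk\cL\leq\kappa/u<1$. It then gives
$\min\{c(\cL),u\}\leq\kappa$, which proves (3).
\end{proof}

For $j\geq j_0$ put
$$\cR_j=\cD_{j-j_0}\cdot\cR\subset\cD_j,\qquad
\cL_j=\cD_j/(\cR_j+\cD_{j-1}).$$
Then $\cR_j\cdot s=0$ and $T\cdot\cR_j\subset\cR_{j+1}$. The functions
$x_i/x_k$ are central in $\cD$, so $\cR_j$ is a quotient of a sum of
copies of $\cD_{j-j_0}(-4u)$. Therefore
\begin{equation}\label{Rj}
\cR_j(4u+j-j_0)\ \text{ is globally generated.}
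\end{equation}
The sheaf $\cL_j$ is the part of degree $j$ of the quotient of
$\Sym T$ by the ideal generated by the image of $\cR$ in $S^{j_0}T$.
In particular $\Supp\cL_j\subset\Supp\cL$.

\subsection{Positivity of the symbols}
Let $\lambda\subset H$ be a prime divisor contained in $\Supp\cL$. The
fibre of $\cL$ at its generic point has dimension at most
$\kappa<j_0$. By Theorem \ref{MG}, the dimension of the fibre of
$\cL_j$ there does not increase with $j$. So it is the same for $j_1$
and $j_1+1$, for some $j_1$ with $j_0\leq j_1\leq j_0+\kappa$. By
Theorem \ref{MG} again, for $j\geq j_1$ this fibre is the quotient of
$S^jT\otimes K(\lambda)$ by the forms vanishing on a finite scheme of
length $z\leq\kappa$. The scheme may be empty.

List the geometric points of this scheme with their multiplicities.
The product of their ideals vanishes on the scheme. After a finite
extension of $K(\lambda)$ and a resolution, we get a smooth projective
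variety $\tilde\lambda$, generically finite over $\lambda$, on which
these points are given by exact sequences
$$0\to T_i\to T|_{\tilde\lambda}\to L_i\to0\qquad(1\leq i\leq z)$$
with $L_i$ line bundles. There is a dense open subset of
$\tilde\lambda$ over which
\begin{equation}\label{kill}
\text{the map }S^jT\to\cL_j\text{ kills }
T_1\cdots T_z\cdot S^{j-z}T
\end{equation}
for $j=j_1$, and hence for all $j\geq j_1$.

Pushing out (\ref{euler}) along $T\to L_i$, we get a globally
generated bundle of rank two on $\tilde\lambda$ with $c_2=L_i\cdot h$.
As $\dim\tilde\lambda=N-1\geq2$, this gives
\begin{equation}\label{c2}
L_i\cdot h^{N-2}\geq0.
\end{equation}
This is the essential use of the hypothesis $N\geq3$.

Now let $Y$ be as in Theorem \ref{main}, and put $S=Y_K\cap H$. Then
$Y$ and $S$ are smooth and connected. By Bertini's theorems, the
following hold for a general $Y$.
\begin{itemize}
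\item $(\cD_{j_0}/\cR)|_S$ has rank at most $\kappa$, and $\cL|_S$ is
torsion with $c(\cL|_S)=c(\cL)$.
\item The curves in $\Supp\cL|_S$ are the divisors
$C_\lambda=S\cap\lambda$, and these are integral.
\item The preimage $\tilde C_\lambda$ of $S$ in $\tilde\lambda$ is a
smooth irreducible curve. It dominates $C_\lambda$ and meets the open
set of (\ref{kill}).
\end{itemize}
We can choose such a $Y$ over $\CC$, because the $\CC$-points are
dense in the parameter space over $K$. By (\ref{c2}), each $L_i$ has
non-negative degree on $\tilde C_\lambda$.

\begin{lemma}\label{curve}
For $j\geq j_0$, every non-zero locally free quotient of
$\cL_j|_{\tilde C_\lambda}$ has slope at least $-2u-\kappa$.
\end{lemma}
\begin{proof}
For $j\leq j_0+\kappa$ this holds because $S^jT(j)$ is globally
generated. Let $j>j_0+\kappa$, so that $j\geq j_1$ and $j\geq2z$. We
work on $\tilde C_\lambda$, and we number the $L_i$ so that their
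slopes satisfy $0\leq l_1\leq\dots\leq l_z$. The bundle $T_i$ lies in
a trivial bundle and has $c(T_i)=-1-l_i$. Hence
$\mu^-(T_i)\geq-1-l_i$.

Put $\Phi_a=T_1\cdots T_a\cdot S^{j-a}T\subset S^jT$. For
$1\leq a\leq z$, the sheaf $\Phi_{a-1}/\Phi_a$ is a quotient of
$T_1\otimes\dots\otimes T_{a-1}\otimes L_a^{\otimes(j-a+1)}$.
Therefore
$$\mu^-(\Phi_{a-1}/\Phi_a)\geq-(a-1)(1+l_a)+(j-a+1)l_a\geq-\kappa.$$
By (\ref{kill}), a locally free quotient of $\cL_j$ is a quotient of
$S^jT/\Phi_z$. So its slope is at least $-\kappa$.
\end{proof}

The point of the next statement is that its bounds do not depend on
$j$.

\begin{proposition}\label{symbols}
For every $j\geq j_0$ and every quotient $Q$ of $\cL_j|_S$, we have
$$c(Q)\leq\kappa\qquad\text{and}\qquad q(Q)\geq-(2u+2\kappa)\,c(Q).$$
\end{proposition}
\begin{proof}
Localize the algebra whose graded pieces are the $\cL_j|_S$ at the
generic point of $C_\lambda$, and filter it by the powers of a
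uniformizer. The successive quotients are quotients of a polynomial
ring over $K(C_\lambda)$, of dimension at most $\kappa<j_0$ in degree
$j_0$. By Theorem \ref{MG}, the length of $\cL_j|_S$ along $C_\lambda$
does not increase with $j$. This proves the first inequality.

For the second, a subsheaf of finite length contributes non-negatively
to $q$, so we may assume that $Q$ is pure of dimension one. Then $Q$
is killed by a product $g_1\cdots g_m$ of equations of divisors
$\lambda$, with $\sum\deg g_i=c(Q)\leq\kappa$. It is enough to prove
the inequality for each sheaf
$$Q_i=g_1\cdots g_{i-1}Q\,/\,g_1\cdots g_iQ.$$
Let $g_i$ be the equation of $\lambda$, and put $e=\deg g_i$ and
$e'=\sum_{k<i}\deg g_k$. Then $Q_i$ is a quotient of
$\cL_j(-e')|_{C_\lambda}$. Again we may assume that it is torsion free
on $C_\lambda$, say of rank $\rho$, so that $c(Q_i)=\rho e$.

Let $\tilde Q$ be the pull-back of $Q_i$ to the normalization of
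$C_\lambda$, modulo torsion. At a singular point of $C_\lambda$, any
$\rho$ general local sections of $Q_i$ form a basis of $\tilde Q$ at
all the points above it. So $Q_i$ contains a locally free
$\cO_{C_\lambda}$-module $V$ whose pull-back is $\tilde Q$. As a sheaf
on $S$ it has $\ch_2(V)=\deg\tilde Q-\rho\,C_\lambda^2/2$, and
$C_\lambda\sim eh$. Lemma \ref{curve} now gives
$$q(Q_i)\geq q(V)=\Big(\mu(\tilde Q)-\frac e2\Big)\rho e
\geq\Big(-2u-\kappa-e'-\frac e2\Big)c(Q_i).$$
Since $e+e'\leq\kappa$, the proposition follows.
\end{proof}

\section{Tilt-destabilizing subobjects}\label{S4}
We first construct the sheaf of Theorem \ref{main} on $S$, together
with a flat connection along $T$. Then we lift it to $Y$.

\subsection{A subobject on the surface}
Since $Y$ is defined over $\CC$, the bundle $T$ acts on $\cO_S$ and on
$E'|_S$. For $j\geq j_0$ let $\cA_j$ be the quotient of
$(\cD_j/\cR_j)|_S$ by its torsion. There are natural maps
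$\iota:\cA_j\to\cA_{j+1}$. The cokernel of $\iota$ is a quotient of
$\cL_{j+1}|_S$, so it is torsion. Left multiplication by a section of
$T$ sends $\cA_j$ to $\cA_{j+1}$. Applying operators to $s$ gives
non-zero morphisms
$$\psi_j:\cA_j\to E'|_S,$$
which are compatible with $\iota$ and with the action of $T$.

\begin{lemma}\label{rank}
There is an integer $j_2$ with $j_0\leq j_2\leq j_0+\kappa$ such that
$\iota:\cA_j\to\cA_{j+1}$ is injective for all $j\geq j_2$. The action
of $T$ is a flat connection on the common generic fibre of these
sheaves.
\end{lemma}
\begin{proof}
The ranks of the $\cA_j$ are at most $\kappa$ and do not increase. So
$\rk\cA_{j_2}=\rk\cA_{j_2+1}$ for some $j_2$ in the stated range. We
work at the generic point of $S$, where
$\iota:\cA_{j_2}\to\cA_{j_2+1}$ is bijective. Then
$\nabla_D=\iota^{-1}\circ D$, for $D\in T$, is a connection on
$\cA_{j_2}$.

Since $\cL_{j_2}|_S$ is torsion, each element of $\cA_{j_2}$ is the
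class of some $P\in\cD_{j_2-1}$. For such a $P$ we have
$\nabla_{D'}[P]=[D'P]$ and $\iota\nabla_D\nabla_{D'}[P]=[DD'P]$. Hence
$\nabla$ is flat, and $\cA_{j_2}$ is a $\cD$-module with $P\cdot[1]=[P]$
for all $P\in\cD_{j_2}$. In particular the left ideal $\cD\cdot\cR$
kills $[1]$. So $\cA_j$ maps onto $\cA_{j_2}$ for $j\geq j_2$, and the
rank is constant from $j_2$ on. The injectivity follows because the
$\cA_j$ are torsion free.
\end{proof}

\begin{proposition}\label{surface}
There are an integer $b$ with $5u\leq b\leq6u$, a vector bundle $B$ on
$S$ with a flat connection along $T$, and a horizontal morphism
$B\to E'(b)|_S$ with strongly negative kernel, such that
$$0<\rk B\leq\kappa,\qquad\mu^-(B)\geq3u,\qquad q(B)>0.$$
\end{proposition}
\begin{proof}
For $j\geq j_2$ let $G_j=\ker\psi_j$. These sheaves increase with $j$
and have the same rank, which is at most $\kappa$.

\medskip
\noindent{\bf Step 1.} {\em The choice of $b$.}

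The $i$-th largest slope of $G_j$ does not decrease with $j$. Let
$\mu_i\in\mathbb{R}\cup\{+\infty\}$ be its limit. A finite limit is
attained, because the slopes have bounded denominators. We claim that
there is an integer $b\in[5u,6u]$ such that
\begin{equation}\label{gap}
\#\{i:-2k<\mu_i+b\leq1\}<k\qquad\text{for every integer }k\geq1.
\end{equation}
Start with $b=5u$. If (\ref{gap}) fails for some $k$, replace $b$ by
$b+2k+1$. This raises $b$ by at most $3k$, and it raises the number of
indices with $\mu_i+b>1$ by at least $k$. So the process stops after
$b$ has grown by at most $3\kappa=u$.

Let $G_j^+\subset G_j(b)$ be the term of the Harder-Narasimhan
filtration formed by the factors of positive slope, and put
$$B_j=\cA_j(b)/G_j^+.$$
This sheaf is an extension of the image of $\psi_j(b)$ by
$G_j(b)/G_j^+$. So it is torsion free and non-zero. Outside a curve it
is a quotient of $\cD_{j_0}(b)|_S$, and (\ref{pres}) gives
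$\mu^-(B_j)\geq b-j_0\geq3u$. Since $G_j^+\subset G_{j+1}^+$, there
are maps $B_j\to B_{j+1}$.

\medskip
\noindent{\bf Step 2.} {\em We have $q(B_{j_2})>0$.}

Put $a=b-j_2$, so that $a\geq2$. By (\ref{pres}) there is a surjection
$\cO_S(a)^{\oplus M}\to B_{j_2}$. Its kernel $U$ has a filtration with
four factors: a quotient of $\cO_S(a-1)^{\oplus M'}$, a quotient of
$\cR_{j_2}(b)|_S$, a torsion sheaf, and $G_{j_2}^+$. By (\ref{Rj}) and
$b>4u+\kappa$, none of them has a torsion free quotient of
non-positive slope. Hence the slopes of $U$ lie in $(0,a]$, and Lemma
\ref{BG} gives
$$q(B_{j_2})=\frac{Ma^2}2-q(U)\geq\frac a2\big(Ma-c(U)\big)
=\frac a2\,c(B_{j_2})>0.$$

\medskip
\noindent{\bf Step 3.} {\em We have $q(B_{j+1})\geq q(B_j)$ for
$j\geq j_2$.}

There are exact sequences
$$0\to B_j\to\cA_{j+1}(b)/G_j^+\to Q(b)\to0,$$
$$0\to G_{j+1}^+/G_j^+\to\cA_{j+1}(b)/G_j^+\to B_{j+1}\to0,$$
where $Q$ is a quotient of $\cL_{j+1}|_S$. Let $\Theta$ be the torsion
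of $G_{j+1}^+/G_j^+$, and let $U'$ be the quotient by $\Theta$. As
$B_j$ is torsion free, $\Theta$ embeds in $Q(b)$. Put
$Q'=Q(b)/\Theta$. Then
$$q(B_{j+1})-q(B_j)=q(Q')-q(U').$$
The kernel of the induced map $U'\to Q'$ is a subsheaf of $B_j$ that
maps to zero in $E'(b)|_S$. So it lies in $G_j(b)/G_j^+$ and has
non-positive degree. Hence $c(U')\leq c(Q')\leq\kappa$. The slopes of
$U'$ are positive, so they lie in $(0,\kappa]$. By Lemma \ref{BG} and
Proposition \ref{symbols},
$$q(U')\leq\frac\kappa2\,c(Q')\leq(b-2u-2\kappa)\,c(Q')\leq q(Q').$$

\medskip
\noindent{\bf Step 4.} {\em The limit.}

For $j\gg0$ the rank of $G_j^+$ is constant, so $B_j\to B_{j+1}$ is
injective with torsion cokernel. The number $c(B_j)$ is at most the
value of $c$ on the image of $B_j$ in $E'(b)|_S$, which is bounded
independently of $j$. So for $j\gg0$ the cokernel has finite length,
and the vector bundle $B=B_j^{**}$ does not depend on $j$. It has the
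required rank and $\mu^-$, and $q(B)\geq q(B_j)>0$ by Steps 2 and 3.

The kernel of $B\to E'(b)|_S$ has the same slopes as $G_j(b)/G_j^+$
for $j\gg0$. By (\ref{gap}), the $k$-th largest of them is at most
$-2k$. Thus this kernel is strongly negative.

Finally, the action of $T$ induces an $\cO_S$-linear map
$$T\otimes G_j^+\to G_{j+1}(b)/G_{j+1}^+.$$
For $j\gg0$ the slopes of $G_j^+$ exceed $1$, by (\ref{gap}) with
$k=1$. Since $T(1)$ is globally generated, the source has positive
slopes, and the map is zero. So $T$ sends $B_j$ to $B_{j+1}$. This
defines a connection on $B$ outside a finite set, and hence on all of
$S$. It is flat by Lemma \ref{rank}, and the map to $E'(b)|_S$ is
horizontal by construction.
\end{proof}

\subsection{Lifting to the threefold}
\begin{proof}[Proof of Theorem \ref{main}]
The data of Proposition \ref{surface} are defined over a finite
extension of $\CC(a_0,\dots,a_N)$. So they spread out over a complex
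variety $W$, \'etale over the affine space of the $a_i$. Let
$\mathcal S\subset Y\times W$ be the family of hyperplane sections.
The projection $p:\mathcal S\to Y$ is smooth, with relative tangent
bundle $T$. We obtain a vector bundle $\mathcal B$ on $\mathcal S$
with a flat connection relative to $Y$, and a horizontal map
$\mathcal B\to p^*E'(b)$. Let $S_w\subset Y$ be the fibre over a
general point $w\in W$. By the existence of relative Harder-Narasimhan
filtrations \cite[Theorem 2.3.2]{HL}, the bundle $\mathcal B_w$ and
the kernel of its map to $E'(b)|_{S_w}$ have the numerical properties
stated in Proposition \ref{surface}.

Let $S^{(m)}$ be an infinitesimal neighbourhood of $S_w$ in $Y$. As
$p$ is smooth, the inclusion $S_w\subset\mathcal S$ extends locally to
a section of $p$ over $S^{(m)}$. Two such sections agree modulo a
nilpotent ideal. In characteristic zero, Taylor's formula for the flat
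connection identifies the two pull-backs of $\mathcal B$, and these
identifications satisfy the cocycle condition \cite[\S2]{BO}. They are
compatible with horizontal maps and with the change of $m$. So
$\mathcal B_w$ and its map to $E'(b)$ extend to the formal completion
of $Y$ along $S_w$.

Since $S_w$ is a hyperplane section of a smooth projective threefold,
Grothendieck's effective Lefschetz condition holds \cite[Chapter IV,
Theorem 1.5]{Ha}. That is, vector bundles on the formal completion,
and morphisms between them, extend to an open neighbourhood of $S_w$
in $Y$. The complement of such a neighbourhood is finite. Extending
across it, we get a reflexive sheaf $F$ and a morphism $F\to E'(b)$.
The sheaf $F$ is locally free along $S_w$, with
$F|_{S_w}=\mathcal B_w$.

We have $\rk F=\rk B$ and $q(F)=q(B)>0$. A torsion free quotient of
$F$ restricts to a quotient of $\mathcal B_w$ of the same slope, so
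$\mu^-(F)\geq3u$. Let $G'$ be a subsheaf of the kernel of $F\to E'(b)$
that is saturated in $F$. Then $G'|_{S_w}$ embeds in the kernel of
$\mathcal B_w\to E'(b)|_{S_w}$, so $\mu(G')\leq-\rk G'$. Hence the
kernel is strongly negative.
\end{proof}

\section{Tilt-stability of syzygy bundles}\label{S5}
In this section we show that the syzygy bundle of four forms of degree
$d$ on a threefold has no subobject as in Theorem \ref{main} below
degree $2d$. The idea is to extract $d$-th roots of the forms. On the
resulting cover they become monomials, for which the Lefschetz
property is known.

\begin{proposition}\label{kummer}
Let $Y\subset\PP^{n-1}$ be a smooth complete intersection threefold.
Let $f_1,\dots,f_4$ be forms of degree $d$ that cut out smooth
divisors on $Y$ with normal crossings, and let
$$V=\ker\big(\cO_Y(-d)^{\oplus4}\xrightarrow{(f_1,\dots,f_4)}\cO_Y\big).$$
Let $m\leq2d-1$, and let $F$ be a torsion free sheaf with
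$\mu^-(F)\geq\rk F>0$. If there is a morphism $F\to V(m)$ with
strongly negative kernel, then $q(F)\leq0$.
\end{proposition}
\begin{proof}
Let $X\subset\PP^{n+3}$ be defined by the equations of $Y$ and by
$y_i^d=f_i$ for $1\leq i\leq4$. It is a smooth connected threefold,
and the projection $\pi:X\to Y$ is finite and flat. The $f_i$ have no
common zero on $Y$, so $(y_1:\dots:y_4)$ defines a finite morphism
$\varphi:X\to\PP^3$. Both maps pull back $\cO(1)$ to $\cO_X(1)$, and
$\pi^*V=\varphi^*V_0$, where $V_0$ is the syzygy bundle of
$y_1^d,\dots,y_4^d$.

Let $\Pi\subset\PP^3$ be a general plane. By \cite{St, Wa},
multiplication by its equation on
$\CC[y_1,\dots,y_4]/(y_1^d,\dots,y_4^d)$ is injective from degree
$2d-3$ to degree $2d-2$. This means that $H^0(V_0|_\Pi(2d-2))=0$. The
module $\bigoplus_iH^0(V_0|_\Pi(i))$ is a second syzygy module over a
polynomial ring in three variables, so it has projective dimension at
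most one. Its generators have degrees $\geq2d-1$, so its relations
have degrees $\geq2d$. Pulling back its minimal resolution to the
smooth surface $\Sigma=\varphi^{-1}(\Pi)$, we see that
$\pi^*V(m)|_\Sigma$ has a resolution as in Lemma \ref{tilt}.

Let $G$ be the kernel of $F\to V(m)$. Since $\Pi$ is general,
$\pi^*F|_\Sigma$ is torsion free, and $\pi^*G|_\Sigma$ is the kernel
of its map to $\pi^*V(m)|_\Sigma$. A Harder-Narasimhan factor of $G$
of rank $k$ has slope at most $-k$, because $G$ is strongly negative.
A Harder-Narasimhan factor of $F$ of rank $k$ has slope at least $k$.
By Lemma \ref{GM}, the slopes of $\pi^*G|_\Sigma$ are negative and
those of $\pi^*F|_\Sigma$ are positive. Lemma \ref{tilt} gives
$q(F)=q(\pi^*F|_\Sigma)\leq0$.
\end{proof}

\section{The weak Lefschetz property of complete intersections}\label{S6}
We now prove Theorem \ref{WLP} and its corollaries. Let
$$E_A=\ker\big(\cO(-d)^{\oplus n}\xrightarrow{(f_1,\dots,f_n)}\cO\big)$$
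be the syzygy bundle on $\PP^{n-1}$. Then $H^1(E_A(t))=A_t$ for all
$t$, and $H^0(E_A(t))=0$ for $t<2d$. So for $t<2d$ the kernel of
$\ell:A_{t-1}\to A_t$ is the space of sections of $E_A(t)$ on the
hyperplane $\ell=0$.

\begin{proof}[Proof of Theorem \ref{WLP}]
Put $N=n-2$ and $u=\lceil n\,d^{N/(N+1)}\rceil$. The hypothesis on $t$
gives
\begin{equation}\label{room}
t+6u\leq2d-1.
\end{equation}
Suppose that $\ell:A_{t-1}\to A_t$ is not injective for general
$\ell$. Then $E=E_A(t)$ has a non-zero section $s=(s_1,\dots,s_n)$ on
the generic hyperplane $H$. The $s_i$ are forms of degree $t-d<d$. By
(\ref{room}),
$$h^0(E|_H(4u))\leq n\,h^0(\cO_H(d-1))\leq n\,d^N.$$
Since $3n\,(n-2)!\leq n^{n-1}$, condition (\ref{growth}) holds.

Replace $f_1,\dots,f_n$ by general linear combinations with complex
coefficients. Then $s_1\neq0$, and
$$Y=\{f_5=\dots=f_n=0\}$$
is a general threefold in the sense of Theorem \ref{main}, for the
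linear system spanned by the $f_i$. By Bertini's theorem, $Y$ and
$f_1,\dots,f_4$ satisfy the hypotheses of Proposition \ref{kummer}.
Let $V$ be the bundle defined there. Projection to the first four
coordinates gives a morphism $E|_Y\to E'=V(t)$. The ideal of $Y\cap H$
in $H$ is generated in degree $d>\deg s_1$, so this morphism does not
kill $s|_{Y\cap H}$.

By Theorem \ref{main}, there is a morphism $F\to V(t+b)$ with strongly
negative kernel, where $b\leq6u$, $\mu^-(F)\geq3u\geq\rk F>0$ and
$q(F)>0$. By (\ref{room}) we have $t+b\leq2d-1$. This contradicts
Proposition \ref{kummer}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{limit} and \ref{power}]
Corollary \ref{limit} follows from Theorem \ref{WLP} and the existence
of the Koszul syzygies. For Corollary \ref{power}, consider the
complete intersection $A'=A[v]/(v^d)$ in $n+1\geq5$ variables. On the
general hyperplane $v=\ell$ its equations become
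$f_1,\dots,f_n,\ell^d$. A non-zero element of $A_a$ killed by $\ell^d$
gives a non-zero syzygy of degree $a+d$ among them. So
$a+d\geq\tau(A')$, and we apply Corollary \ref{limit} to $A'$.
\end{proof}

\section{Vector bundles on $\PP^3$}\label{S7}
For $N=2$ the statement of Theorem \ref{main} still makes sense, with
$Y=\PP^3$ and $E'=E$. The divisors $\lambda$ are then curves, and
(\ref{c2}) can fail: on a line, $T$ has $\cO(-1)$ as a quotient. The
following bundles of Schwarzenberger type show that the theorem fails
as well. This is why our method does not apply to four variables.

\begin{proposition}\label{counter}
Let $\sigma:\PP^1\times\PP^2\to\PP^3$ be the triple cover given by
multiplying a binary linear form and a binary quadratic form, and let
$E_k=\sigma_*\cO(-k,k)$. For $u=200$ and $k\gg0$, the bundle $E_k$ has
a non-zero section on the generic plane and satisfies (\ref{growth})
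with $N=2$. But for $5u\leq b\leq6u$ there is no reflexive sheaf $F$
with a morphism $F\to E_k(b)$ satisfying (1), (2) and (3) of Theorem
\ref{main}.
\end{proposition}
\begin{proof}
We have $\sigma^*\cO(1)=\cO(1,1)$, so $H^0(E_k(j))=0$ for $j<k$. The
preimage of a general plane $H$ is the blow-up of $\PP^2$ at a point.
Let $\eta$ be the class of a line on it and $\epsilon$ the exceptional
class. Then $\cO(j-k,j+k)$ restricts to $2j\eta+(k-j)\epsilon$, and
therefore
$$h^0(E_k|_H(j))=\binom{2j+2}2\qquad(0\leq j\leq k).$$
This gives the section, and (\ref{growth}) holds because
$6\binom{1602}2<200^3$.

Suppose that $F\to E_k(b)$ exists and that $k\geq6u$. By Lemma
\ref{GM}, the slopes of $F|_H$ are positive, and the kernel restricts
to a sheaf with negative slopes. So $H^2(F|_H)=0$, and $H^0(F|_H)$
embeds in $H^0(E_k|_H(b))$. By Riemann-Roch,
$$c(F)<q(F)+\frac32c(F)+\rk F=\chi(F|_H)\leq\binom{12u+2}2.$$
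Thus the rank, the degree and the slopes of $F$ are bounded
independently of $k$, and $q(F)>0$. Reflexive sheaves with these
properties form a bounded family, by Maruyama's theorem (see
\cite[Theorem 4.4]{La}). So $F(j)$ is globally generated for some $j$
independent of $k$. The morphism $F\to E_k(b)$ is non-zero by (1) and
(2). Hence $H^0(E_k(b+j))\neq0$, which is false for $k>6u+j$.
\end{proof}

\end{document}
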